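\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bc}{\mathbf c}

\title{A short proof of the asymptotics of the QMLE\\ in stationary and nonstationary asymmetric GARCH models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Francq and Zako\"{\i}an (2013) on the quasi-maximum likelihood estimator (QMLE) of the asymmetric power-transformed GARCH(1,1) model. The ratio of the fitted to the true volatility evolves by weighted averaging, so that Jensen's inequality supplies all the bounds needed on it. One argument, involving no limit criterion, then gives strong consistency in the stationary, explosive and boundary cases. Several assumptions disappear. We also correct the original statement on two points. Its condition for asymptotic normality at the boundary is never satisfied, and we prove the conclusion without it. In the explosive case, asymptotic normality can fail for an irregular parameter space, and we prove it under a condition met by all convex sets and all product sets.
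\end{abstract}

\section{Introduction}

The theory of the Gaussian QMLE of GARCH models was first developed under strict stationarity; see Lee and Hansen (1994) and Lumsdaine (1996) for the first-order model, and Berkes, Horv\'ath and Kokoszka (2003) for general orders. Jensen and Rahbek (2004a, 2004b) found that asymptotic normality survives without stationarity when the intercept is held fixed, and Francq and Zako\"{\i}an (2012) dealt with the unrestricted estimator. Francq and Zako\"{\i}an (2013), FZ in what follows, extended these results to the model
\begin{equation}\label{model}
\epsilon_t=h_t^{1/\delta}\eta_t,\qquad
h_t=\omega_0+\alpha_{0+}(\epsilon_{t-1}^+)^\delta+\alpha_{0-}(-\epsilon_{t-1}^-)^\delta+\beta_0h_{t-1},\qquad t\ge1,
\end{equation}
whose stationary version had been studied by Pan, Wang and Tong (2008) and Hamadeh and Zako\"{\i}an (2011). Here $x^+=\max(x,0)$, $x^-=\min(x,0)$, the power $\delta>0$ is known, and $\epsilon_0$ and $h_0\ge0$ are constants. As in the theorem of FZ, the four coefficients are positive, and $(\eta_t)_{t\in\mathbb Z}$ is i.i.d.\ with $E\eta_1^2=1$ and satisfies

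\medskip
\noindent A1: $\eta_1$ has at least three support points, $P(\eta_1>0)>0$ and $P(\eta_1<0)>0$.
\medskip

Our first aim is to simplify the proof of the main result of FZ, their Theorem 3.1. They take the stationary case from earlier work. For the other two cases, they approximate the ratio of the fitted to the true volatility by a stationary random function of the parameter. This function is finite only on part of the parameter space, and the approximation holds in a different sense, and on a different region, in each case. They also need negative moments of every order, and they refer to their 2012 paper for several steps. We know of no simpler proof in the later literature.

The proof below does not construct this random function. Consistency is proved once, for all three cases, and a stationary approximation is needed only for one gradient at the true parameter. Beyond elementary probability, we use the ergodic theorem, Azuma's inequality and the central limit theorem for stationary martingale differences.

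Our second aim is to settle the boundary case. FZ obtain asymptotic normality there under a condition A2, which is also assumed by Wang, Zhu, Li and Li (2019). In a related model with stable innovations, Tao, Gong and Li (2024, Remark 3) leave the boundary open and report simulations suggesting that the condition fails. We show that in the setting of FZ it always fails, and that it is not needed.

Section \ref{secvol} describes the inverse volatility. Section \ref{secqmle} states the theorem, compares it with that of FZ and explains the method. All proofs are in Section \ref{secproofs}, and Section \ref{secconc} concludes.

\section{The inverse volatility in the three regimes}\label{secvol}

Throughout, $K$ and $c$ are positive constants, independent of $t$ and $n$, which may change from line to line. Let
\[
a_t=\alpha_{0+}(\eta_t^+)^\delta+\alpha_{0-}(-\eta_t^-)^\delta+\beta_0,\qquad
\gamma_0=E\log a_1,\qquad x_t=\frac1{h_t},\qquad N_n=\sum_{t=1}^nx_t .
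\]
Thus $h_{t+1}=\omega_0+a_th_t$ and $x_t\le1/\omega_0$ for $t\ge1$. The variable $\log a_1$ is square integrable, because $a_1\ge\beta_0$ and $E\eta_1^2<\infty$, and it is nondegenerate by A1. When $\gamma_0<0$, the series $\bar h_t=\omega_0\sum_{j\ge0}a_{t-1}\cdots a_{t-j}$ converges a.s.\ by the root test; this is the stationary solution of Nelson (1990). Put
\[
\bar x_t=1/\bar h_t\quad\text{if }\gamma_0<0,\qquad \bar x_t=0\quad\text{if }\gamma_0\ge0 .
\]
The condition imposed by FZ when $\gamma_0=0$ is

\medskip
\noindent A2: $E\{(1+\sum_{i=1}^{t-1}a_1\cdots a_i)^{-1}\}=o(t^{-1/2})$ as $t\to\infty$.

\begin{prop}\label{propvol}
Let \eqref{model} and \textup{A1} hold.
\begin{enumerate}
\item[(i)] For any $\gamma_0$, $n^{-1}\sum_{t=1}^n|x_t-\bar x_t|\to0$ a.s. When $\gamma_0<0$, $x_t-\bar x_t\to0$ a.s.\ and $\bar x_t$ is nondegenerate.
\item[(ii)] When $\gamma_0=0$, $c\sqrt n-K\le EN_n\le K\sqrt n$, and \textup{A2} does not hold.
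\end{enumerate}
\end{prop}

The idea is that $N_n$ is comparable with the gap between $\log h_{n+1}$ and the random walk $\sum_{t\le n}\log a_t$, and that this gap is governed by the minimum of the walk. The order $t^{-1/2}$ for expectations like that in A2 is familiar from branching processes in a random environment [Kozlov (1976)], but we only need an elementary bound.

\section{Asymptotic properties of the QMLE}\label{secqmle}

Write $\theta=(\omega,\vartheta')'$ with $\vartheta=(\alpha_+,\alpha_-,\beta)'$. Let $\Theta\subset(0,\infty)^4$ be a compact set containing the true value $\theta_0$. A QMLE $\hat\theta_n=(\hat\omega_n,\hat\vartheta_n')'$ is a measurable minimizer over $\Theta$ of
\[
L_n(\theta)=\sum_{t=1}^n\ell_t(\theta),\qquad
\ell_t(\theta)=\frac{\epsilon_t^2}{\sigma_t^2(\theta)}+\log\sigma_t^2(\theta),
\]
where $\sigma_t^\delta(\theta)=\omega+\alpha_+(\epsilon_{t-1}^+)^\delta+\alpha_-(-\epsilon_{t-1}^-)^\delta+\beta\sigma_{t-1}^\delta(\theta)$. The initial values of this recursion need not be the true ones. We only use that $\sigma_1^\delta(\cdot)$ is a nonrandom positive $C^3$ function on $(0,\infty)^4$, as it is for any constant initial values.

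For one assertion we need a condition on the sections $\Theta_\omega=\{\vartheta:(\omega,\vartheta')'\in\Theta\}$.

\medskip
\noindent A0: The $\omega$ for which $\vartheta_0$ is interior to $\Theta_\omega$ are dense in $\Omega_0=\{\omega:\vartheta_0\in\Theta_\omega\}$.
\medskip

\noindent If $\theta_0$ is interior to $\Theta$, then A0 holds whenever $\Theta$ is convex, and whenever it is the product of a set of $\omega$'s and a set of $\vartheta$'s.

\begin{theo}\label{main}
Let \eqref{model} and \textup{A1} hold. For the rates and limit laws, but not for consistency, assume also that $\kappa_\eta=E\eta_1^4<\infty$ and that $\theta_0$ is interior to $\Theta$.
\begin{enumerate}
\item[(i)] \textup{Stationary case.} If $\gamma_0<0$, then $\hat\theta_n\to\theta_0$ a.s.\ and
\[
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\cN\{0,(\kappa_\eta-1)\cJ^{-1}\},
\]
with the positive definite matrix
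\begin{equation}\label{Jlim}
\cJ=\frac4{\delta^2}\lim_{t\to\infty}E\Big\{\frac1{\sigma_t^{2\delta}}\frac{\partial\sigma_t^\delta}{\partial\theta}\frac{\partial\sigma_t^\delta}{\partial\theta'}(\theta_0)\Big\}.
\end{equation}
\item[(ii)] \textup{Explosive case.} If $\gamma_0>0$, then $\hat\vartheta_n\to\vartheta_0$ a.s.\ and $\hat\vartheta_n-\vartheta_0=O_P(n^{-1/2})$. If either \textup{A0} holds, or $\partial L_n(\hat\theta_n)/\partial\vartheta=0$ with probability tending to one, then
\begin{equation}\label{AN}
\sqrt n(\hat\vartheta_n-\vartheta_0)\xrightarrow{d}\cN\{0,(\kappa_\eta-1)\cI^{-1}\},
\end{equation}
where $\cI$ is the positive definite matrix of Lemma \ref{lemscore}.
\item[(iii)] \textup{Boundary case.} If $\gamma_0=0$, then $\hat\vartheta_n\to\vartheta_0$ a.s., \eqref{AN} holds, and $\hat\omega_n-\omega_0=O_P(n^{-1/4})$.
\end{enumerate}
\end{theo}

Compared with Theorem 3.1 of FZ, we have dropped the restrictions on the range of $\beta$ in (i) and (iii), the conditions $P(\eta_1=0)=0$ and $E|\log\eta_1^2|<\infty$, and A2. Consistency in (iii) is now almost sure, and the rate for $\hat\omega_n$ is additional.

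The proviso in (ii) is the only hypothesis that FZ do not state. Their proof uses the equation $\partial L_n(\hat\theta_n)/\partial\vartheta=0$, which is the second alternative above. This equation does not follow from $\theta_0$ being interior, because $\hat\omega_n$ need not approach $\omega_0$. Without some proviso, \eqref{AN} is false.

\begin{prop}\label{counter}
Let $\gamma_0>0$, let $\eta_t$ be standard Gaussian and let the initial values be zero. Take
$\Theta=([\omega_1,\omega_2]\times T)\cup\{(\omega_3,\vartheta_0')'\}$,
where $0<\omega_1<\omega_0<\omega_2<\omega_3$ and $T\subset(0,\infty)^3$ is a closed ball centered at $\vartheta_0$. Then $\liminf_nP(\hat\vartheta_n=\vartheta_0)>0$, so that \eqref{AN} fails.
\end{prop}

The proof of the theorem rests on a one-step recursion for $r_t(\theta)=\sigma_t^\delta(\theta)/h_t$, which we read in two ways. First, it expresses $r_{t+1}$ as a weighted average, and Jensen's inequality then bounds $r_t$, $1/r_t$ and their derivatives by powers of one integrable process. Second, it expresses a linear form in $\theta-\theta_0$ in terms of $r_{t+1}-1$ and $r_t-1$. The inequality $L_n(\hat\theta_n)\le L_n(\theta_0)$ forces $r_t(\hat\theta_n)$ to be near 1 for most $t\le n$. Most of these linear forms are therefore small, and consistency follows as in linear regression.

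Several ingredients are borrowed. Bounds by products of the variables $\beta_0/a_t$ go back to Lee and Hansen (1994) and Lumsdaine (1996). The stationary approximation of the score is that of Jensen and Rahbek (2004b) and FZ. A limiting form of the recursion is used for identification in Lemma 7.2 of FZ. Combining $L_n(\hat\theta_n)\le L_n(\theta_0)$ with an exponential inequality on a grid is a standard device in M-estimation; see van de Geer (2000).

\section{Proofs and complementary results}\label{secproofs}

Sums without limits run over $t=1,\dots,n$. A sequence is called predictable if its $t$th term is a function of $(\eta_s)_{s<t}$; that term is then independent of $\eta_t$.

\begin{proof}[Proof of Proposition \ref{propvol}]
Let $S_k=\sum_{t=1}^k\log a_t$ and $m_n=\max_{0\le k\le n}(-S_k)$. Iterating $h_{t+1}=\omega_0+a_th_t$ gives
\[
\sum\log\frac{h_{t+1}}{a_th_t}=\log\frac{h_{n+1}e^{-S_n}}{h_1}=\log\Big(1+\omega_0x_1\sum e^{-S_t}\Big).
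\]
The right-hand side lies between $m_n+\log(\omega_0x_1)$ and $m_n+\log(n+1)$. The $t$th term on the left equals both $-\log(1-\omega_0x_{t+1})$ and $\log(1+\omega_0x_t/a_t)$, so it lies between $\omega_0x_{t+1}$ and $\omega_0x_t/\beta_0$. Hence
\begin{equation}\label{walk}
c\,m_n-K\le N_n\le K\{m_n+\log(n+1)\}.
\end{equation}

(i) If $\gamma_0\ge0$, then $m_n/n\to0$ a.s.\ by the strong law, and \eqref{walk} applies. If $\gamma_0<0$, then $h_t-\bar h_t=(h_1-\bar h_1)e^{S_{t-1}}\to0$ a.s. Moreover $\bar h_{t+1}=\omega_0+a_t\bar h_t$, so a constant $\bar h_t$ would make $a_t$ constant.

(ii) Doob's inequality gives $Em_n\le K\sqrt n$, and the central limit theorem gives $Em_n\ge E(-S_n)^+\ge c\sqrt n$. The bounds on $EN_n$ follow from \eqref{walk}. Since $h_t\ge\omega_0(1+\sum_{i=1}^{t-1}a_{t-1}\cdots a_{t-i})$, the expectation in A2 is at least $\omega_0Ex_t$. Thus A2 would imply $EN_n=o(\sqrt n)$.
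\end{proof}

\subsection{The volatility ratio}

Fix a compact box $\cB\subset(0,\infty)^4$ whose interior contains $\Theta$. Let
\[
z_t=\big(x_t,(\eta_t^+)^\delta,(-\eta_t^-)^\delta,1\big)',\qquad
w_t=(w_{t1},\dots,w_{t4})'=\frac{z_t}{\theta_0'z_t},\qquad b_t=\frac{\beta_0}{a_t},
\]
and define the stationary ergodic sequences $\bar z_t$ and $\bar w_t$ likewise, with $\bar x_t$ in place of $x_t$. The vectors $w_t$ and $\bar w_t$ are bounded, $|w_t-\bar w_t|\le K|x_t-\bar x_t|$, and both $\beta_0w_{t4}$ and $\beta_0\bar w_{t4}$ are at most $b_t$. As $b_1\le1$ is nondegenerate, $\|b_1\|_p<1$ for every finite $p\ge1$.

Since $h_{t+1}=h_t\,\theta_0'z_t$, the ratio $r_t=\sigma_t^\delta(\theta)/h_t$ satisfies
\begin{equation}\label{average}
r_{t+1}=\omega w_{t1}+\alpha_+w_{t2}+\alpha_-w_{t3}+\beta w_{t4}\,r_t .
\end{equation}
Because $\theta_0'w_t=1$, this says that $r_{t+1}$ is a weighted average of $\omega/\omega_0$, $\alpha_+/\alpha_{0+}$, $\alpha_-/\alpha_{0-}$ and $\beta r_t/\beta_0$, the last weight being at most $b_t$. In particular, by induction,
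\begin{equation}\label{line}
c\le r_t(\omega,\vartheta_0)\le K\qquad\text{on }\cB .
\end{equation}
Equation \eqref{average} can also be written as
\begin{equation}\label{linear}
r_{t+1}-1=(\theta-\theta_0)'w_t+\beta w_{t4}(r_t-1).
\end{equation}
Taking $\theta=\theta_0$, we see that the initial values are forgotten:
\begin{equation}\label{initial}
|r_t(\theta_0)-1|\le Kb_1\cdots b_{t-1},
\end{equation}
which tends to zero a.s., and geometrically fast in $L^2$.

From now on we subtract from $\ell_t$ the term $(2/\delta)\log h_t$, which does not depend on $\theta$. With $y_t=(2/\delta)\log r_t$ and $\psi(y)=e^{-y}-1+y\ge0$, we then have
\begin{equation}\label{loss}
\ell_t=\eta_t^2e^{-y_t}+y_t=1+\psi(y_t)+(\eta_t^2-1)e^{-y_t}.
\end{equation}

Choose $\lambda>1$ with $\lambda Eb_1<1$, and let $U_t=\sum_{j\ge0}\lambda^jb_{t-1}\cdots b_{t-j}\ge1$. This process is predictable, stationary, ergodic and integrable, and $U_{t+1}=1+\lambda b_tU_t$. For $\varepsilon>0$, let
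\[
\cB_\varepsilon=\{\theta\in\cB:|\beta-\beta_0|\le\varepsilon\},\qquad
g_t=x_t\sum_{j=0}^{t-1}(\beta_0+2\varepsilon)^j .
\]

\begin{lem}\label{lembounds}
\textup{(i)} On $\cB$, $y_t\ge-KU_t$ and $|\nabla y_t|\le Kt$.

\textup{(ii)} Fix $\varepsilon>0$ small enough. On $\cB_\varepsilon$, we have $|\nabla r_t|^2+|\nabla^2r_t|\le KU_t^{1/3}$, and the partial derivatives of $\ell_t$ of orders one to three are bounded by $K(1+\eta_t^2)U_t^{1/3}$. Those involving $\omega$ are also bounded by $K(1+\eta_t^2)U_t^{1/3}g_t$.
\end{lem}

\begin{proof}
Let $f\ge0$ be convex on $(0,\infty)$. By \eqref{average} and Jensen's inequality,
\[
f(r_{t+1})\le K+b_tf(\beta r_t/\beta_0).
\]
By induction, $f(r_t)\le KU_t$ on any subset of $\cB$ where $f(\beta r/\beta_0)\le K+\lambda f(r)$ for all $r>0$. The choice $f(r)=(-\log r)^+$ works on all of $\cB$ and gives $y_t\ge-KU_t$. The choice $f(r)=r^p+r^{-p}$, with $p=18+6/\delta$, works on $\cB_{2\varepsilon}$ for small $\varepsilon$ and gives $r_t^{\pm1}\le KU_t^{1/p}$ there.

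Next, expand
\[
r_t=x_t\sum_{j=0}^{t-2}\beta^j\big\{\omega+\alpha_+(\epsilon_{t-1-j}^+)^\delta+\alpha_-(-\epsilon_{t-1-j}^-)^\delta\big\}+x_t\beta^{t-1}\sigma_1^\delta(\theta).
\]
All terms are positive. On $\cB$, a derivative of order $k\le3$ of the term in $\beta^j$, $0\le j\le t-1$, is bounded by $K(1+j)^k$ times that term. This gives $|\nabla y_t|\le Kt$. Since $(1+j)^3\beta^j\le K(\beta+\varepsilon)^j$, it also shows that on $\cB_\varepsilon$ the derivatives of $r_t$ up to order three are bounded by
\[
Kr_t(\omega,\alpha_+,\alpha_-,\beta+\varepsilon)\le KU_t^{1/p}.
\]
By the same expansion, those involving $\omega$ are bounded by $Kg_t$.

Finally, a derivative of $\ell_t$ of order one to three is a linear combination of terms of the following form: $1$ or $\eta_t^2r_t^{-2/\delta}$, times at most three ratios (derivative of $r_t$)$/r_t$. If it involves $\omega$, so does one ratio in each term. As $(6+2/\delta)/p=1/3$, (ii) follows.
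\end{proof}

\begin{lem}\label{lemident}
Let $\bc\in\mathbb R^4$ satisfy $\bc'\bar w_1=0$ a.s. Then $c_2=c_3=c_4=0$. If $\gamma_0<0$, then also $c_1=0$.
\end{lem}

\begin{proof}
By A1, the support of $\eta_1$ contains a positive point, a negative point and a third point. Evaluating at these shows that $1$, $(\eta_1^+)^\delta$ and $(-\eta_1^-)^\delta$ are linearly independent. Since $\bar x_1$ is independent of $\eta_1$, the equation $\bc'\bar z_1=0$ yields $c_2=c_3=0$ and $c_1\bar x_1+c_4=0$ a.s. Now $\bar x_1$ is zero if $\gamma_0\ge0$ and nondegenerate if $\gamma_0<0$.
\end{proof}

\subsection{Consistency}

\begin{lem}\label{lemmart}
Let $f_t$ be predictable random functions on $\cB$, bounded by $K$ and Lipschitz with constant $Kt$. Then $\sup_{\cB}|n^{-1}\sum(\eta_t^2-1)f_t|\to0$ a.s.
\end{lem}

\begin{proof}
Write $\eta_t^2-1=\xi_t+\xi_t^*$ with $\xi_t=\min(\eta_t^2,A)-E\min(\eta_t^2,A)$. By the strong law, the contribution of the $\xi_t^*$ is asymptotically at most $KE|\xi_1^*|$, which vanishes as $A\to\infty$.

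For fixed $A$, the function $n^{-1}\sum\xi_tf_t$ has Lipschitz constant $O(n)$. It thus suffices to control it on a grid of mesh $n^{-2}$, which has $O(n^8)$ points. By Azuma's (1967) inequality, an average of $n$ martingale differences bounded by $C$ exceeds $\tau$ in absolute value with probability at most $2\exp\{-n\tau^2/(2C^2)\}$. A union bound and the Borel--Cantelli lemma finish the proof.
\end{proof}

\begin{proof}[Proof of consistency in the three cases of Theorem \ref{main}]
Let $\phi(r)=\min\{1,(r-1)^2\}$. For $M\ge1$, let $\tilde y_t=\max(y_t,-M)$. Then $\psi(\tilde y_t)\ge c\,\phi(r_t)$, with $c$ independent of $M$. By Lemma \ref{lembounds}(i), $0\le\tilde y_t-y_t\le(KU_t-M)^+$. So \eqref{loss} gives, on $\cB$,
\[
\ell_t\ge1+c\,\phi(r_t)+(\eta_t^2-1)e^{-\tilde y_t}-(KU_t-M)^+ .
\]
Average over $t\le n$ at $\theta=\hat\theta_n$. On the left, $L_n(\hat\theta_n)/n\le L_n(\theta_0)/n$, which tends to 1 a.s.\ by \eqref{initial} and the strong law. On the right, Lemma \ref{lemmart} applies to $f_t=e^{-\tilde y_t}$, by Lemma \ref{lembounds}(i). The ergodic theorem then gives
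\[
\limsup_{n\to\infty}\frac cn\sum\phi\{r_t(\hat\theta_n)\}\le E(KU_1-M)^+\qquad\text{a.s.}
\]
Letting $M\to\infty$ shows that the left-hand side is zero.

By \eqref{linear} and the boundedness of $w_t$, we have $\{(\theta-\theta_0)'w_t\}^2\le K\{\phi(r_t)+\phi(r_{t+1})\}$ on $\cB$. Therefore
\[
(\hat\theta_n-\theta_0)'\Big(\frac1n\sum w_tw_t'\Big)(\hat\theta_n-\theta_0)\to0\qquad\text{a.s.}
\]
The matrix in the middle tends a.s.\ to $E\bar w_1\bar w_1'$, by Proposition \ref{propvol}(i) and the ergodic theorem. Almost surely, every limit point of the bounded sequence $\hat\theta_n-\theta_0$ thus lies in the kernel of $E\bar w_1\bar w_1'$. Lemma \ref{lemident} concludes.
\end{proof}

\subsection{Asymptotic normality}\label{secAN}

From here on, $\kappa_\eta<\infty$ and $\theta_0$ is interior to $\Theta$. Define
\begin{equation}\label{dt}
d_t=\sum_{j\ge1}\bar w_{t-j}\prod_{k=1}^{j-1}(\beta_0\bar w_{t-k,4}),\qquad\text{so that}\qquad
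d_{t+1}=\bar w_t+\beta_0\bar w_{t4}\,d_t .
\end{equation}
This process is predictable, stationary and ergodic. It has moments of every order, because $\beta_0\bar w_{t4}\le b_t$ and $\|b_1\|_p<1$.

\begin{lem}\label{lemscore}
Let $\cJ=(4/\delta^2)Ed_1d_1'$, and let $\cI$ be its lower right $3\times3$ block. For any $\gamma_0$, the matrix $\cI$ is positive definite, $n^{-1}\nabla^2L_n(\theta_0)\to\cJ$ in probability, and
\begin{equation}\label{score}
\frac1{\sqrt n}\nabla L_n(\theta_0)=\frac2{\delta\sqrt n}\sum(1-\eta_t^2)d_t+o_P(1)\xrightarrow{d}\cN\{0,(\kappa_\eta-1)\cJ\}.
\end{equation}
When $\gamma_0<0$, $\cJ$ is positive definite and satisfies \eqref{Jlim}.
\end{lem}

\begin{proof}
If $\bc'\cJ\bc=0$, then $\bc'd_1=\bc'd_2=0$ a.s., so $\bc'\bar w_1=0$ a.s.\ by \eqref{dt}. Both definiteness claims now follow from Lemma \ref{lemident}.

Let $\dot r_t=\nabla r_t(\theta_0)$. Differentiating \eqref{linear} gives
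\[
\dot r_{t+1}=w_t+\beta_0w_{t4}\,\dot r_t+w_{t4}\{r_t(\theta_0)-1\}(0,0,0,1)' .
\]
Subtract \eqref{dt} and put $D_t=\|\dot r_t-d_t\|_2$. Since $b_t$ is independent of $\dot r_t-d_t$,
\[
D_{t+1}\le\|b_1\|_2D_t+K\|x_t-\bar x_t\|_4(1+\|d_1\|_4)+K\|r_t(\theta_0)-1\|_2 .
\]
The last two terms are bounded. By Proposition \ref{propvol}(i), bounded convergence and \eqref{initial}, they tend to zero in Ces\`aro mean, and in the ordinary sense if $\gamma_0<0$. As $\|b_1\|_2<1$, the same is true of $D_t$. Hence $n^{-1}\sum D_t^2\to0$. If $\gamma_0<0$, then $\dot r_t/r_t(\theta_0)-d_t\to0$ in $L^2$ by \eqref{line} and \eqref{initial}, which proves \eqref{Jlim}.

In the chain-rule expressions for $\nabla\ell_t(\theta_0)$ and $\nabla^2\ell_t(\theta_0)$, replace $r_t(\theta_0)$ by 1. They become
\[
\frac2\delta(1-\eta_t^2)\dot r_t\qquad\text{and}\qquad
\frac4{\delta^2}\dot r_t\dot r_t'+\frac2\delta(1-\eta_t^2)\Big\{\nabla^2r_t(\theta_0)-\Big(1+\frac2\delta\Big)\dot r_t\dot r_t'\Big\}.
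\]
By \eqref{line} and Lemma \ref{lembounds}(ii), the errors are at most $K(1+\eta_t^2)U_t^{1/3}|r_t(\theta_0)-1|$, which is summable in $L^1$ by \eqref{initial}. The last term in the display is a martingale difference bounded in $L^2$, so its average tends to zero. Since $n^{-1}\sum D_t^2\to0$, we may replace $\dot r_t$ by $d_t$ in the other two terms, by orthogonality for the score and by the Cauchy--Schwarz inequality for the Hessian.

The limit of the Hessian now follows from the ergodic theorem. That of the score follows from Billingsley's (1961) theorem: for stationary ergodic square integrable martingale differences $X_t$, $n^{-1/2}\sum X_t\xrightarrow{d}\cN(0,EX_1X_1')$.
\end{proof}

\begin{proof}[Proof of asymptotic normality in case \textup{(i)}]
By Lemma \ref{lembounds}(ii), the third derivatives of $L_n$ are $O_P(n)$ uniformly on $\cB_\varepsilon$. By consistency, $\nabla L_n(\hat\theta_n)=0$ for large $n$. Taylor's formula gives
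$0=n^{-1/2}\nabla L_n(\theta_0)+\{\cJ+o_P(1)\}\sqrt n(\hat\theta_n-\theta_0)$,
and Lemma \ref{lemscore} applies.
\end{proof}

Now let $\gamma_0\ge0$. Since $E\log b_1<0$, we may take $\varepsilon$ so small that $\beta_0+2\varepsilon<e^{\gamma_0}$. Put
\[
R_n=\sum(1+\eta_t^2)U_t^{1/3}g_t,\qquad
\Delta_n=\frac1{\sqrt n}\nabla_\vartheta L_n(\theta_0),\qquad
q_n(u)=u'\Delta_n+\tfrac12u'\cI u .
\]
By Lemma \ref{lembounds}(ii), $L_n$ and $\nabla_\vartheta L_n$ are Lipschitz in $\omega$ on $\cB_\varepsilon$, with constant $KR_n$. Consider any random sequence $(\omega_n,\vartheta_n)$ in $\cB$ with $\vartheta_n\to\vartheta_0$ in probability, and write $u_n=\sqrt n(\vartheta_n-\vartheta_0)$ and $\zeta_n=|\omega_n-\omega_0|R_n/\sqrt n$. Replacing $\omega_n$ by $\omega_0$ in $\nabla_\vartheta L_n$, and then expanding in $\vartheta$ as in case (i), we obtain
\begin{align}
n^{-1/2}\nabla_\vartheta L_n(\omega_n,\vartheta_n)&=\Delta_n+\{\cI+o_P(1)\}u_n+O_P(\zeta_n),\label{grad}\\
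L_n(\omega_n,\vartheta_n)-L_n(\omega_n,\vartheta_0)&=q_n(u_n)+o_P(|u_n|^2)+O_P(\zeta_n|u_n|).\label{quad}
\end{align}
Let $\hat u_n=\sqrt n(\hat\vartheta_n-\vartheta_0)$, and let $u_n^*=-\cI^{-1}\Delta_n$ be the minimizer of $q_n$. By \eqref{score}, \eqref{AN} will follow once $\hat u_n-u_n^*=o_P(1)$.

\begin{proof}[Proof of the rate and of asymptotic normality in case \textup{(ii)}]
Since $x_t\le x_1e^{-S_{t-1}}$ and $\max(1,\beta_0+2\varepsilon)<e^{\gamma_0}$, the sequence $g_t$ decays geometrically a.s. The weights $(1+\eta_t^2)U_t^{1/3}$ are stationary and integrable, so $R_\infty=\lim R_n<\infty$ a.s. Thus $\zeta_n\to0$, and \eqref{quad} gives
\[
0\ge L_n(\hat\theta_n)-L_n(\theta_0)\ge q_n(\hat u_n)-KR_\infty+o_P(1+|\hat u_n|^2).
\]
Hence $\hat u_n=O_P(1)$. If $\nabla_\vartheta L_n(\hat\theta_n)=0$ with probability tending to one, \eqref{grad} completes the proof.

Assume A0 instead, and fix $\tau>0$. The compact set $\Omega_0$ has a finite $\tau$-net made of points $\omega$ for which $\vartheta_0$ is interior to $\Theta_\omega$. Let $\omega_n^*$ be a point of the net nearest to $\hat\omega_n$. By consistency and the compactness of $\Theta$, the distance from $\hat\omega_n$ to $\Omega_0$ tends to zero. So, with probability tending to one, $|\omega_n^*-\hat\omega_n|\le2\tau$ and $(\omega_n^*,\vartheta_0+u_n^*/\sqrt n)\in\Theta$. Comparing $L_n$ at this point and at $\hat\theta_n$ by means of \eqref{quad}, we get
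\[
\tfrac12(\hat u_n-u_n^*)'\cI(\hat u_n-u_n^*)=q_n(\hat u_n)-q_n(u_n^*)\le2\tau KR_\infty+o_P(1).
\]
As $\tau$ is arbitrary, $\hat u_n-u_n^*=o_P(1)$.
\end{proof}

At this point the theorem of FZ, with the proviso in (ii), is proved in full: its only remaining assertion assumes A2, which is impossible by Proposition \ref{propvol}(ii). The next two subsections go beyond it.

\subsection{The boundary case without A2}

When $\gamma_0=0$ the intercept cannot be neglected, but it can be estimated.

\begin{lem}\label{lemomega}
Let $\gamma_0=0$ and write $v=n^{1/4}(\omega-\omega_0)$. There are random variables $c_n>0$ with $1/c_n=O_P(1)$ such that, uniformly over $(\omega,\vartheta_0)\in\cB$,
\[
L_n(\omega,\vartheta_0)-L_n(\theta_0)\ge c_nv^2-O_P(1)(1+|v|).
\]
\end{lem}

\begin{proof}
Here $\beta_0<1$, and
\[
r_t(\omega,\vartheta_0)-1=x_t\Big[(\omega-\omega_0)\sum_{j=0}^{t-2}\beta_0^j+\beta_0^{t-1}\{\sigma_1^\delta(\omega,\vartheta_0)-h_1\}\Big].
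\]
By \eqref{line}, $\psi(y_t)$ lies between $c(r_t-1)^2$ and $K(r_t-1)^2$ when $\vartheta=\vartheta_0$. With $H_n(\omega)=\sum(\eta_t^2-1)r_t^{-2/\delta}(\omega,\vartheta_0)$, formula \eqref{loss} therefore gives
\[
L_n(\omega,\vartheta_0)-L_n(\theta_0)\ge c(\omega-\omega_0)^2\sum x_t^2-K-|\omega-\omega_0|\sup|H_n'| .
\]
The first two derivatives of $r_t^{-2/\delta}(\cdot,\vartheta_0)$ are predictable and bounded by $Kx_t$. So $H_n'(\omega)$ and $H_n''(\omega)$ have second moments at most $KEN_n\le K\sqrt n$. It follows that
\[
\sup|H_n'|\le|H_n'(\omega_0)|+\int|H_n''(\omega)|\,d\omega=O_P(n^{1/4}).
\]

It remains to show that $c_n=cn^{-1/2}\sum x_t^2$ satisfies $1/c_n=O_P(1)$. We have
\[
x_{t+1}=\frac{x_t}{a_t+\omega_0x_t}\ge\frac{x_t}{a_t}-Kx_t^2,
\]
and $\mu=E(1/a_1)>e^{-\gamma_0}=1$ by the strict Jensen inequality. Summing over $t$,
\[
K\sum x_t^2\ge(\mu-1)N_n-x_{n+1}+\sum x_t(1/a_t-\mu).
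\]
The last sum is a martingale with variance at most $KEN_n\le K\sqrt n$. By \eqref{walk}, $\sum x_t^2\ge c\,m_n-O_P(n^{1/4})$. Finally, for a centered random walk with step variance $s^2\in(0,\infty)$, $m_n/\sqrt n$ converges in law to $|\cN(0,s^2)|$ [Erd\H{o}s and Kac (1946)], and this limit has no atom at zero.
\end{proof}

\begin{proof}[Proof of the rate and of asymptotic normality in case \textup{(iii)}]
Now $\beta_0+2\varepsilon<1$, so $g_t\le Kx_t$. By H\"older's inequality, the boundedness of $x_t$ and Proposition \ref{propvol}(ii),
\[
ER_n\le K\sum E(U_t^{1/3}x_t)\le K(nEU_1)^{1/3}(EN_n)^{2/3}\le Kn^{2/3}.
\]
With $\hat v_n=n^{1/4}(\hat\omega_n-\omega_0)$, we thus have $\zeta_n=|\hat v_n|\,O_P(n^{-1/12})$ at $\hat\theta_n$. Adding \eqref{quad} and Lemma \ref{lemomega} gives
\[
0\ge L_n(\hat\theta_n)-L_n(\theta_0)\ge\{\min(c,c_n)-o_P(1)\}(|\hat u_n|^2+\hat v_n^2)-O_P(1)(1+|\hat u_n|+|\hat v_n|).
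\]
Hence $\hat u_n$ and $\hat v_n$ are $O_P(1)$. In particular $\zeta_n=o_P(1)$, and $\hat\theta_n$ is interior to $\Theta$ with probability tending to one. The left-hand side of \eqref{grad} then vanishes at $\hat\theta_n$, and $\hat u_n-u_n^*=o_P(1)$.
\end{proof}

\subsection{The shape of the parameter space}

\begin{proof}[Proof of Proposition \ref{counter}]
With zero initial values, $0<\partial r_t(\omega,\vartheta_0)/\partial\omega\le g_t$ and $\partial r_1/\partial\omega=x_1$. By \eqref{line}, for all $n$ and all $\omega\in[\omega_1,\omega_3]$,
\[
\frac{\partial L_n}{\partial\omega}(\omega,\vartheta_0)
=\frac2\delta\sum\big(1-\eta_t^2r_t^{-2/\delta}\big)\frac1{r_t}\frac{\partial r_t}{\partial\omega}
\le K\sum_{t\ge1}g_t-c\eta_1^2\le Z-c\eta_1^2 .
\]
Here $Z<\infty$ is the value of $K\sum_{t\ge1}g_t$ when $\eta_1$ is replaced by 0, a change which can only decrease the $h_t$. The same change alters $d_t$, for $t\ge2$, by $b_2\cdots b_{t-1}$ times a fixed random vector. So \eqref{score} gives $\Delta_n=\Delta_n^\circ+o_P(1)$, where $(Z,\Delta_n^\circ)$ is tight and independent of $\eta_1$.

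If $\hat\vartheta_n\ne\vartheta_0$, then $\hat\omega_n\le\omega_2$. If also $c\eta_1^2\ge Z$, then \eqref{quad} and $\hat u_n=O_P(1)$ give
\[
0\ge L_n(\hat\theta_n)-L_n(\omega_3,\vartheta_0)\ge W_n+o_P(1),\qquad
W_n=(\omega_3-\omega_2)(c\eta_1^2-Z)-\tfrac12\Delta_n^{\circ\prime}\cI^{-1}\Delta_n^\circ .
\]
Thus $P(W_n\ge1,\ \hat\vartheta_n\ne\vartheta_0)\to0$. Since $\eta_1^2$ is unbounded and independent of the tight sequence $(Z,\Delta_n^\circ)$, we have $\liminf_nP(W_n\ge1)>0$.
\end{proof}

\section{Concluding remarks}\label{secconc}

In the consistency argument, the sign of $\gamma_0$ matters only through the process $\bar x_t$, which is nondegenerate under stationarity and zero otherwise. For asymptotic normality, the three regimes differ in the order of $\sum1/h_t$, which is $n$, $\sqrt n$ or $1$ according as $\gamma_0$ is negative, zero or positive. In particular, the impossibility of estimating the intercept, known in the explosive case, does not extend to the boundary.

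We have not determined the limit law of $n^{1/4}(\hat\omega_n-\omega_0)$ at the boundary. Nor have we revisited the other results of FZ, on variance estimation, testing and an unknown power $\delta$. Those of their boundary statements that assume A2 call for a new argument, in view of Proposition \ref{propvol}(ii).

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Azuma, K. (1967). Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} \textbf{19} 357--367.
\item Berkes, I., Horv\'ath, L. and Kokoszka, P. (2003). GARCH processes: Structure and estimation. \emph{Bernoulli} \textbf{9} 201--227.
\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} \textbf{12} 788--792.
\item Erd\H{o}s, P. and Kac, M. (1946). On certain limit theorems of the theory of probability. \emph{Bull. Amer. Math. Soc.} \textbf{52} 292--302.
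\item Francq, C. and Zako\"{\i}an, J.-M. (2012). Strict stationarity testing and estimation of explosive and stationary generalized autoregressive conditional heteroscedasticity models. \emph{Econometrica} \textbf{80} 821--861.
\item Francq, C. and Zako\"{\i}an, J.-M. (2013). Inference in nonstationary asymmetric GARCH models. \emph{Ann. Statist.} \textbf{41} 1970--1998. arXiv:1310.8092.
\item Hamadeh, T. and Zako\"{\i}an, J.-M. (2011). Asymptotic properties of LS and QML estimators for a class of nonlinear GARCH processes. \emph{J. Statist. Plann. Inference} \textbf{141} 488--507.
\item Jensen, S. T. and Rahbek, A. (2004a). Asymptotic normality of the QMLE estimator of ARCH in the nonstationary case. \emph{Econometrica} \textbf{72} 641--646.
\item Jensen, S. T. and Rahbek, A. (2004b). Asymptotic inference for nonstationary GARCH. \emph{Econometric Theory} \textbf{20} 1203--1226.
\item Kozlov, M. V. (1976). On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} \textbf{21} 791--804.
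\item Lee, S.-W. and Hansen, B. E. (1994). Asymptotic theory for the GARCH(1,1) quasi-maximum likelihood estimator. \emph{Econometric Theory} \textbf{10} 29--52.
\item Lumsdaine, R. L. (1996). Consistency and asymptotic normality of the quasi-maximum likelihood estimator in IGARCH(1,1) and covariance stationary GARCH(1,1) models. \emph{Econometrica} \textbf{64} 575--596.
\item Nelson, D. B. (1990). Stationarity and persistence in the GARCH(1,1) model. \emph{Econometric Theory} \textbf{6} 318--334.
\item Pan, J., Wang, H. and Tong, H. (2008). Estimation and tests for power-transformed and threshold GARCH models. \emph{J. Econometrics} \textbf{142} 352--378.
\item Tao, Y., Gong, H. and Li, D. (2024). Asymmetric GARCH modelling without moment conditions. arXiv:2410.00574.
\item van de Geer, S. (2000). \emph{Empirical Processes in M-Estimation}. Cambridge Univ. Press.
\item Wang, G., Zhu, K., Li, G. and Li, W. K. (2019). Hybrid quantile estimation for asymmetric power GARCH models. arXiv:1911.09343.
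\end{list}

\end{document}
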